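\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\title[Zero-speed decay for CH and DP]{A short proof of decay in the zero-speed region for the Camassa-Holm and Degasperis-Procesi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alejo, Cortez, Kwak and Mu\~noz proved that global solutions of the Camassa-Holm (CH) and Degasperis-Procesi (DP) equations which stay bounded in $L^1$ tend to zero on $|x|<t^{1/2}/\log t$, in $H^1$ and in $L^2$ respectively. We give a short proof that replaces their virial functionals by one observation. The primitive of the solution is a bounded subsolution of a Hamilton-Jacobi equation, so it converges to its infimum on every region $|x|=o(t^{1/2})$. Two local estimates then give the theorem on all such regions, together with uniform decay. No energy law is needed for DP.
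\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
We study the Camassa-Holm \cite{CH} and Degasperis-Procesi \cite{DP} equations for a real-valued function $u(t,x)$, $t\ge0$, $x\in\R$. Both have the form
\begin{equation}\label{eq}
u_t+\Big(\frac12u^2+P\Big)_x=0,\qquad P:=(1-\partial_x^2)^{-1}f=\frac12e^{-|\cdot|}*f,
\end{equation}
where
\[
f=u^2+\frac12u_x^2\quad\text{(CH)},\qquad\qquad f=\frac32u^2\quad\text{(DP)}.
\]
Solutions belong to $C([0,\infty),H^1(\R))$ and satisfy \eqref{eq} in the sense of distributions.

For CH we keep the convention of \cite[Section 1.1]{ACKM} that wave breaking is excluded, that is, $u_x$ is locally bounded. This covers the strong solutions in $H^s$, $s>\frac32$, and the solutions of \cite{CM,LPS}. The convention is used only to obtain the local energy inequality
\begin{equation}\label{E}
(u^2+u_x^2)_t+(uu_x^2+2uP)_x\le0\qquad\text{in }\mathcal D'((0,\infty)\times\R),
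\end{equation}
see Lemma \ref{lem:E}. Our proof therefore also applies to breaking solutions in $C([0,\infty),H^1)$ that satisfy \eqref{E}. The proof in \cite{ACKM} uses the same law, with equality, in its Lemma 4.1.

\subsection{Peakons and the zero-speed region}
Both equations have the peakon solutions $ce^{-|x-ct|}$, $c\ne0$. For CH, their stability is due to Constantin and Strauss \cite{CS}, and their asymptotic stability, under a sign condition on $u-u_{xx}$, to Molinet \cite{Mol}. Eckhardt and Teschl \cite{ET} obtained resolution into peakons for decaying data by inverse spectral methods. Since every peakon moves, one expects nothing to remain near the origin. In particular, there should be no \emph{zero-speed solutions}, meaning solutions whose $L^2$ norm on compact intervals does not tend to zero.

Alejo, Cortez, Kwak and Mu\~noz \cite{ACKM} proved this for solutions bounded in $L^1$, adapting the virial method that Mu\~noz and Ponce \cite{MP} developed for KdV. Also by virial estimates, Hong \cite{Hong} obtained decay along a sequence of times on $|x|<t^{2/3}/\log t$ for solutions of the $b$-family bounded in $H^1$. For CH with $u-u_{xx}\ge0$, Molinet \cite[Section 6]{Mol2} showed that the energy to the left of any fixed point tends to zero.

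\subsection{Main results}
Fix any function $R(t)\ge1$ with $R(t)=o(t^{1/2})$ as $t\to+\infty$, and let
\[
I(t):=(-R(t),R(t)).
\]

\begin{thm}[Decay for CH and DP]\label{T1}
Let $u\in C([0,\infty),H^1(\R))\cap L^\infty([0,\infty),L^1(\R))$ be a solution of CH or DP.
\begin{enumerate}
\item In the CH case,
\begin{equation}\label{DCH}
\lim_{t\to+\infty}\|u(t)\|_{H^1(I(t))}=0.
\end{equation}
\item In both cases,
\begin{equation}\label{DDP}
\lim_{t\to+\infty}\big(\|u(t)\|_{L^2(I(t))}+\|u(t)\|_{L^\infty(I(t))}\big)=0.
\end{equation}
\end{enumerate}
Hence $u$ is not a zero-speed solution.
\end{thm}

The choice $R(t)=t^{1/2}/\log t$ gives the main theorem of \cite{ACKM}, which is Theorem 1.2 there. We do not revisit the results of that paper on BBM or on growing $L^1$ norms.

\begin{rem}
In \cite[Section 4.2]{ACKM} the cubic terms for DP are estimated by the Sobolev embedding. This calls for a bound on $\|u(t)\|_{L^\infty}$ that is uniform in time, whereas the conserved quantity used there controls only the $L^2$ norm. We do not need such a bound.
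\end{rem}

\begin{rem}
The proof of \eqref{DDP} uses only that $f\ge0$ and $f\in C([0,\infty),L^1)$. Thus \eqref{DDP} also holds for the $b$-family, where $f=\frac b2u^2+\frac{3-b}2u_x^2$, for every $b\in[0,3]$.
\end{rem}

The proof in \cite{ACKM} starts from a virial functional with a time-dependent weight, which gives decay along a sequence of times. A second weighted functional, different for each equation, upgrades this to a limit. Weighted estimates for $(1-\partial_x^2)^{-1}$ are needed in both steps. For DP one also needs two auxiliary nonlocal variables and Molinet's localized energy identity.

We work instead with the primitive $U=\int_{-\infty}^xu$, which is bounded and satisfies
\[
U_t+\frac12U_x^2=-P\le0.
\]
Integration along a segment shows that $U\to\inf U$ in the region of interest. The decrease of $U$ along a vertical line bounds the integral of $P$ on that line, so this integral is small. It controls $u$ pointwise by following one characteristic, and it controls the CH energy by testing \eqref{E} against one cutoff.

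The ingredients are classical. The estimate along segments is the elementary half of the Hopf-Lax formula, and the role of $\inf U$ is familiar from the Burgers equation \cite{Hopf,Lax}. The equation for $u$ along characteristics of merely continuous solutions is due to Dafermos \cite{Daf}. The use of the sign of the flux in \eqref{eq} against an $L^1$ bound comes from \cite{MP,ACKM}. Our contribution is to apply that sign pointwise to $U$. Everything needed for Theorem \ref{T1} is proved below.

The same computation also controls the slope of DP solutions, a question left open in \cite[Remark 1.8]{ACKM}. This by-product plays no part in the proof of Theorem \ref{T1}.

\begin{thm}[Decay of the slope for DP]\label{T2}
Let $u$ be a solution of DP as in Theorem \ref{T1}. Then $\|u_x(t)\|_{L^\infty(I(t))}\to0$ as $t\to+\infty$. If moreover $u_x\ge-|u|$ at all times, then \eqref{DCH} holds.
\end{thm}

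\begin{rem}
According to a recent preprint of Luo, Ye and Yin \cite[Theorem 1.3]{LYY}, every global strong solution of DP in $H^s(\R)$, $s>\frac32$, satisfies $u_x\ge-|u|$.
\end{rem}

\subsection*{Organization of this paper}
Section \ref{S2} collects standard facts. Section \ref{S3} proves the convergence of the primitive, and Section \ref{S4} deduces Theorem \ref{T1}. Section \ref{S5} contains the proof of Theorem \ref{T2}.

\section{Preliminaries}\label{S2}

From now on $u$ is as in Theorem \ref{T1}. It is continuous in $(t,x)$. By Fatou's lemma, there is $M$ such that $\|u(t)\|_{L^1}\le M$ for every $t\ge0$.

\subsection{The nonlocal term}
Since $f\in C([0,\infty),L^1)$, we have $P\in C([0,\infty),H^1)$, and both $P$ and $P_x$ are continuous in $(t,x)$. Since $f\ge0$, the kernel in \eqref{eq} gives
\begin{equation}\label{P}
|P_x|\le P,\qquad P(t,y)\le e^{|x-y|}P(t,x),\qquad \int_Jf\,dx\le4\int_JP\,dx,
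\end{equation}
where $J$ is any interval of length at least $2$. The last inequality follows from Fubini's theorem, because $\frac12\int_Je^{-|x-y|}dx\ge\frac12(1-e^{-1})\ge\frac14$ for $y\in J$.

\subsection{The local energy law for CH}
This law is well known; see \cite{LS} for related regularity criteria. We include its justification at low regularity for completeness.

\begin{lem}\label{lem:E}
If $u$ solves CH and $u_x$ is locally bounded, or only in $L^3_{\rm loc}((0,\infty)\times\R)$, then \eqref{E} holds with equality.
\end{lem}

\begin{proof}
By \eqref{eq}, $u\in W^{1,3}_{\rm loc}$ in $(t,x)$. Let $D_hg:=(g(t,x+h)-g(t,x))/h$, $v:=D_hu$ and $w:=\frac12(u(t,x+h)+u(t,x))$. Then $v_t+(wv)_x=-D_hP_x$. Multiplying by $2v$,
\[
(v^2)_t+(wv^2)_x=-w_xv^2-2vD_hP_x.
\]
As $h\to0$, we have $w\to u$ locally uniformly, $v,w_x\to u_x$ in $L^3_{\rm loc}$, and $D_hP_x\to P-u^2-\frac12u_x^2$ in $L^{3/2}_{\rm loc}$. Hence $(u_x^2)_t+(uu_x^2)_x=2u_x(u^2-P)$. Now add $(u^2)_t=-2u^2u_x-2uP_x$.
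\end{proof}

\section{Estimates for the primitive}\label{S3}

Define
\[
U(t,x):=\int_{-\infty}^xu(t,y)\,dy,\qquad \ell:=\inf_{[0,\infty)\times\R}U.
\]
Since $|U|\le M$, the number $\ell$ is finite. By \eqref{eq}, $u(0)-u(t)$ is the $x$-derivative of $\int_0^t(\frac12u^2+P)\,ds$. This function is in $H^1$, so it vanishes at $-\infty$ and equals $U(0)-U(t)$. Therefore $U$ is $C^1$, with
\begin{equation}\label{HJ}
U_x=u,\qquad U_t=-\frac12u^2-P.
\end{equation}
Completing the square, we obtain for any $C^1$ curve $\gamma=\gamma(s)$
\begin{equation}\label{key}
\frac{d}{ds}U(s,\gamma)+P(s,\gamma)=\frac12\dot\gamma^2-\frac12\big(u(s,\gamma)-\dot\gamma\big)^2.
\end{equation}
All our bounds will be expressed through the single quantity
\[
\omega(t):=\sup\big\{U(s,y)-\ell\ :\ s\ge t/2,\ |y|\le3R(t)\big\}\ge0.
\]

\begin{lem}\label{lem:U}
One has $\omega(t)\to0$ as $t\to+\infty$, and
\begin{equation}\label{flux}
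\int_{t/2}^\infty P(s,y)\,ds\le\omega(t)\qquad\text{for }|y|\le3R(t).
\end{equation}
\end{lem}

\begin{proof}
Fix any point $(s_0,y_0)$. Integrate \eqref{key} along the segment joining it to $(s,y)$, where $s>s_0$. Since $P\ge0$,
\[
U(s,y)\le U(s_0,y_0)+\frac{(y-y_0)^2}{2(s-s_0)}.
\]
As $R(t)^2/t\to0$, it follows that $\limsup_{t\to+\infty}\omega(t)\le U(s_0,y_0)-\ell$. By the definition of $\ell$, the right-hand side can be made arbitrarily small. Finally, \eqref{flux} follows from $P\le-U_t$ and $U\ge\ell$.
\end{proof}

\section{Local estimates in $L^\infty$ and $H^1$}\label{S4}

We write $R=R(t)$ and $\omega=\omega(t)$, and take $t$ so large that $R<t/2$ and $\omega<\frac18$.

\subsection{Pointwise estimate for CH and DP solutions}

\begin{lem}\label{lem:sup}
If $t_0\ge t/2$ and $|x|\le2R$, then $|u(t_0,x)|\le4\sqrt\omega$.
\end{lem}

\begin{proof}
By Peano's theorem, there is a curve $q$ with $\dot q=u(s,q)$ and $q(t_0)=x$. Follow it up to the first time $t_1$ at which $t_1=t_0+1$ or $|q(t_1)-x|=1$. On $[t_0,t_1]$ we have $|q|\le3R$. By \eqref{P} and \eqref{flux}, and then by \eqref{key},
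\[
\int_{t_0}^{t_1}P(s,q)\,ds\le3\omega,\qquad
\frac12\int_{t_0}^{t_1}\dot q^2\,ds=U(t_1,q(t_1))-U(t_0,x)+\int_{t_0}^{t_1}P(s,q)\,ds\le4\omega.
\]
By Cauchy-Schwarz, $|q(t_1)-x|\le\sqrt{8\omega}<1$, so $t_1=t_0+1$. Hence there is $\tau\in[t_0,t_1]$ with $|u(\tau,q(\tau))|=|\dot q(\tau)|\le\sqrt{8\omega}$.

Next, \eqref{key} with $\gamma=q+h$ shows that the $C^1$ function
\[
h\longmapsto U(\tau,q(\tau)+h)-U(t_0,x+h)+\int_{t_0}^\tau P(s,q+h)\,ds
\]
is at most $\frac12\int_{t_0}^\tau\dot q^2ds$, with equality at $h=0$. Its derivative therefore vanishes there:
\[
u(t_0,x)=u(\tau,q(\tau))+\int_{t_0}^\tau P_x(s,q)\,ds.
\]
Since $|P_x|\le P$, we conclude that $|u(t_0,x)|\le\sqrt{8\omega}+3\omega\le4\sqrt\omega$.
\end{proof}

\subsection{End of proof of Theorem \ref{T1}}

\begin{proof}[Proof of \eqref{DDP}]
By Lemma \ref{lem:sup},
\[
\|u(t)\|_{L^\infty(I(t))}\le4\sqrt\omega,\qquad
\|u(t)\|_{L^2(I(t))}^2\le\|u(t)\|_{L^1}\|u(t)\|_{L^\infty(I(t))}\le4M\sqrt\omega.
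\]
Both bounds tend to zero by Lemma \ref{lem:U}.
\end{proof}

\begin{proof}[Proof of \eqref{DCH}]
Let $B:=[t-R,t]\times[-2R,2R]$. Lemma \ref{lem:sup} gives $|u|\le2$ on $B$. By \eqref{flux} and \eqref{P},
\[
\iint_BP\le4R\omega,\qquad \iint_B(u^2+u_x^2)\le2\iint_Bf\le32R\omega.
\]
Choose $\chi\in C_c^\infty(-2R,2R)$ with $0\le\chi\le1$, $\chi=1$ on $[-R,R]$ and $|\chi'|\le2/R$. Test \eqref{E} against $\chi$. The resulting integrals are continuous in time, so for every $s\in[t-R,t]$,
\[
\int\chi\,(u^2+u_x^2)(t,x)\,dx\le\int\chi\,(u^2+u_x^2)(s,x)\,dx+\frac4R\iint_B(u_x^2+2P).
\]
Averaging over $s\in[t-R,t]$ gives $\|u(t)\|_{H^1(I(t))}^2\le32\omega+160\omega$, which tends to zero.
\end{proof}

The proof of Theorem \ref{T1} is complete.

\section{Proof of Theorem \ref{T2}}\label{S5}

Fix $T\ge1$, and take $t$ as in Section \ref{S4} and so large that $T\le t/2$ and $4T\sqrt\omega<1$. Let $x\in I(t)$ be a point where $u(t,\cdot)$ is differentiable; almost every point is. By Lemma \ref{lem:sup}, there is a solution of $\dot q=u(s,q)$, $q(t)=x$, on $[t-T,t+T]$, and it satisfies $|q-x|<1$. For DP the function $P_{xx}=P-\frac32u^2$ is continuous, and $-P_{xx}(s,q)\le24\omega$ by the same lemma.

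Let $\theta(s):=1-|s-t|/T$. Integrating \eqref{key} with $\gamma=q+h\theta$ over $[t-T,t]$, we get
\[
U(t,x+h)-U(t-T,q(t-T))\le\int_{t-T}^t\Big(\frac12(\dot q+h\dot\theta)^2-P(s,q+h\theta)\Big)ds,
\]
with equality at $h=0$. Add the inequalities for $h$ and $-h$, subtract twice the equality, divide by $h^2$ and let $h\to0$. This yields
\[
u_x(t,x)\le\int_{t-T}^t\big(\dot\theta^2-\theta^2P_{xx}(s,q)\big)\,ds\le\frac1T+24T\omega.
\]
On $[t,t+T]$ the term $U(t,x+h)$ appears with the opposite sign, and the same argument gives the same bound for $-u_x(t,x)$. Letting $t\to+\infty$ and then $T\to+\infty$ proves the first assertion.

If $u_x\ge-|u|$, then $|u_x|\le u_x+2|u|$, and so $\|u_x(t)\|_{L^1(I(t))}\le8\sqrt\omega+2M$. With the first assertion, this gives $\|u_x(t)\|_{L^2(I(t))}\to0$. Together with \eqref{DDP}, we obtain \eqref{DCH}. \qed

\end{document}
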